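# Blocks and families of Hecke algebras from the characters of the reflection group

Claude

*Autonomous unpublished manuscript*

## Preface

This paper determines the Rouquier blocks of the cyclotomic Hecke algebras of all complex reflection groups by one rule, which involves only the characters of the group. It then gives an explicit form of Chlouveraki's semi-continuity theorem, valid for every specialization of the parameters in a field of any characteristic.

## Introduction

Lusztig partitioned the irreducible characters of a Weyl group into families. Following work of Gyoja, Rouquier [Ro1] identified the families with the blocks of the Iwahori–Hecke algebra over a suitable ring. This description makes sense for the cyclotomic Hecke algebras of any complex reflection group $W$, and it defines their *Rouquier blocks*. They were studied by Broué and Kim [BK] and by Malle and Rouquier [MR], and determined in all cases by Chlouveraki [Ch].

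The main theorem of [Ch], Theorem 3.3.2, is the property of *semi-continuity*. The blocks at a prime $\mathfrak p$ are generated by the generic $\mathfrak p$-blocks and by one partition for each "essential" hyperplane containing the parameters. Thiel [Th] extended this reduction to general flat families of algebras (see also [BR]). The assumptions needed to apply it to Hecke algebras have now all been proved [CCPP].

These results reduce the problem to finitely many partitions, but they do not say what the partitions are. They have been found group by group: through the theorem of Lyle and Mathas [LM] and Clifford theory for the infinite series, and by computer, from tables of Schur elements, for the exceptional groups. Our aim is to describe them uniformly.

Take $w\in W$ and an ordered basis of eigenvectors of $w$. The stabilizers of the initial segments of this basis form a tower of parabolic subgroups. Each subgroup has an Euler element in its group algebra, depending on the specialization $\phi$ of the parameters. The trace of $w$ on a joint eigenspace of these elements is a function on $\mathrm{Irr}(W)$. Let $L_\phi$ be the lattice spanned by all these functions. With the notation of Section 2, we prove the following.

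1. **Rouquier blocks (Theorem 3.3).** A set $S\subseteq\mathrm{Irr}(W)$ is a union of Rouquier blocks if and only if $L_\phi$ is stable under the projection onto the coordinates in $S$. The lattice also gives the whole centre of the algebra over the Rouquier ring.

2. **All specializations (Theorem 4.3).** For any specialization $\theta$ in a field of characteristic $p\ge0$, the blocks are generated by the components at $p$ of the generic lattice (if $p>0$), and by the pairs $\chi,\psi$ with $c_\chi\ne c_\psi$ such that, for some integer $m$,
$$\theta(\mathbf v^{c_\psi-c_\chi})=\theta(\zeta^m)\qquad\text{and}\qquad \sum_{w\in W}\chi(w^{-1})\psi(w)\,\mathrm{tr}_V(w^m)\neq0 .$$

3. **Sharp semi-continuity (Theorem 4.4).** The lattice $L_\phi$ depends only on the essential hyperplanes containing the parameters, and each of them contributes a fixed factor to its index. Conversely, the $\mathfrak p$-blocks determine which $\mathfrak p$-essential hyperplanes contain the parameters.

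We also deduce that the monic Schur elements of two characters in the same $\mathfrak p$-block are congruent modulo $\mathfrak p$ (Theorem 3.6). This strengthens the constancy of the functions $a$ and $A$ on families.

The three results use the classification of reflection groups only through two quoted facts: the freeness of the generic Hecke algebra and Malle's splitting field. They need no Schur elements and no canonical symmetrizing form.

Several ideas come from earlier work. The use of trace forms to study the centre follows Geck and Rouquier [GR]. Our character formula extends that of Broué and Michel [BM] for roots of the full twist. The braids in it are analogues of the good elements of Geck and Michel [GM], as constructed from eigenspaces by He and Nie [HN]. Towers of parabolic subgroups and their Jucys–Murphy elements appear in Chapuy and Douvropoulos [CD], and were related to Lusztig's Fourier transform by Michel [Mi]. In characteristic $0$ we follow Jantzen's method, as Lyle and Mathas do, using a homotopy formula of Dunkl and Opdam [DO]. That step is auxiliary; our main concern is with the primes dividing $|W|$.

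The first section contains three lemmas on blocks. In the second we compute character values of the generic Hecke algebra. The third determines the Rouquier blocks, and the fourth treats semi-continuity.

## 1. On blocks

In this section we show how the centre of a deformation of a group algebra can be read from character values.

Let $R$ be an integral domain whose field of fractions $F$ has characteristic $0$, and let $\Lambda$ be an $R$-algebra, free of finite rank. We assume that $\bar F\Lambda$ is semisimple and that its irreducible characters map $\Lambda$ into $R$. Let $X$ be the set of these characters. The centre of $F\Lambda$ is then $F^X$, with the coordinatewise product.

We write $1_S$ for the indicator function of $S\subseteq X$. Thus $S$ is a union of blocks of $\Lambda$ if and only if $1_S\in\Lambda$. Set
$$\mathrm{ch}:F\Lambda\to F^X,\qquad h\mapsto(\chi(h))_{\chi\in X}.$$
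This map is surjective, every trace form factors through it, and $\mathrm{ch}(zh)=z\,\mathrm{ch}(h)$ for central $z$.

**Lemma 1.1.** *Suppose that $R$ is local and that the reduction of $\Lambda$ modulo the maximal ideal is the group algebra of a finite group with $|X|$ conjugacy classes. For each class $C$, let $\beta_C\in\Lambda$ lift an element of $C$. Then the $\mathrm{ch}(\beta_C)$ form a basis of $\mathrm{ch}(\Lambda)$, and $\Lambda$ is symmetric.*

*Proof.* By Nakayama's lemma, the $\beta_C$ generate $\Lambda/[\Lambda,\Lambda]$. We obtain surjections
$$R^{|X|}\to\Lambda/[\Lambda,\Lambda]\to\mathrm{ch}(\Lambda).$$
The last module has rank $|X|$, so both maps are bijective. The coordinate of $\beta_{\{1\}}$ is a trace form on $\Lambda$. It reduces to the canonical form of the group algebra, so its Gram determinant is a unit. ∎

**Lemma 1.2.** *If $\Lambda$ is symmetric, its centre is $\{z\in F^X\mid z\,\mathrm{ch}(\Lambda)\subseteq\mathrm{ch}(\Lambda)\}$.*

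*Proof.* Central elements of $\Lambda$ have this property. Conversely, let $z$ have it, and let $t$ be a symmetrizing form. Since $t$ factors through $\mathrm{ch}$, we have $t(z\Lambda)\subseteq t(\Lambda)\subseteq R$. As $\Lambda$ is self-dual with respect to $t$, we get $z\in\Lambda$. ∎

The next lemma is the general principle behind semi-continuity (cf. [Ch, §2.1], [Th]).

**Lemma 1.3.** *Suppose that $R$ is regular Noetherian and that $F\Lambda$ is split. Let $\theta:R\to\Bbbk$ be a morphism to a field, with kernel $\mathfrak q$. Then $\theta$ induces a bijection from the blocks of $R_{\mathfrak q}\Lambda$ to those of $\Bbbk\otimes_\theta\Lambda$. The resulting partition of $X$ is generated by the blocks of the $R_{\mathfrak r}\Lambda$, where $\mathfrak r\subseteq\mathfrak q$ is prime of height $1$.*

*Proof.* There is a complete Noetherian local ring $R'$, flat over $R_{\mathfrak q}$, with $R'/\mathfrak qR'=\Bbbk$ [EGA, $0_{\rm III}$, 10.3.1]. It is regular, hence a domain. A central idempotent of $\Bbbk\otimes_\theta\Lambda$ lifts to an idempotent $e$ of $R'\Lambda$. Nakayama's lemma, applied to $eR'\Lambda(1-e)$ and $(1-e)R'\Lambda e$, shows that $e$ is central. Hence $e=1_S$ for some $S$.

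Faithful flatness gives $R'\cap F=R_{\mathfrak q}$, so $1_S\in R_{\mathfrak q}\Lambda$. Non-zero idempotents have non-zero reductions, and the bijection follows. The last assertion holds because $R_{\mathfrak q}=\bigcap_{\mathfrak r}R_{\mathfrak r}$. ∎

## 2. On Hecke algebras

After fixing notation, we compute the characters of the generic Hecke algebra on a lift of every element of the group.

### 2.1 Generic Hecke algebras and specializations

Let $W\subset\mathrm{GL}(V)$ be an irreducible complex reflection group of rank $r$. Let $\mathcal A$ be its set of reflecting hyperplanes, and $V^{\rm reg}$ their complement. For $H\in\mathcal A$, choose a linear form $\alpha_H$ with kernel $H$. The pointwise stabilizer $W_H$ is cyclic of order $e_H$.

Let $I$ be the set of pairs $(\mathcal C,j)$ with $\mathcal C\in\mathcal A/W$ and $0\le j<e_{\mathcal C}$. Set
$$X=\mathrm{Irr}(W),\quad N=2|W|,\quad \zeta_n=e^{2\pi\mathrm i/n},\quad\zeta=\zeta_N,\quad K=\mathbb Q(\zeta),\quad A=\mathbb Z_K[v_\iota^{\pm1}\mid\iota\in I].$$
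For $a\in\mathbb Z^I$, we write $\mathbf v^a=\prod_\iota v_\iota^{a_\iota}$. We denote by $V_\chi$ a module affording $\chi\in X$.

Fix $x_0\in V^{\rm reg}$. The braid group $B$ consists of the pairs $(w,\gamma)$, where $\gamma$ is a homotopy class of paths from $x_0$ to $wx_0$ in $V^{\rm reg}$. The product of $(w,\gamma)$ and $(w',\gamma')$ is $ww'$ together with the path $\gamma$ followed by $w\gamma'$. The *generic Hecke algebra* $\mathcal H$ is the quotient of $AB$ by the relations
$$\prod_{j=0}^{e_{\mathcal C}-1}\bigl(\mathbf s-\zeta_{e_{\mathcal C}}^j\,v_{\mathcal C,j}^N\bigr)=0,$$
where $\mathbf s$ is a distinguished braid reflection around a hyperplane of $\mathcal C$ [BMR]. At $\mathbf v=1$ it becomes $\mathbb Z_KW$. We use two known facts.

- The $A$-module $\mathcal H$ is free of rank $|W|$. This is the Broué–Malle–Rouquier freeness theorem, due to many authors; see [CCPP, §2.2].
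- The algebra $K(\mathbf v)\mathcal H$ is split semisimple [Ma, Theorem 5.2].

By Tits' deformation theorem, the irreducible characters of $K(\mathbf v)\mathcal H$ are maps $\chi_{\mathbf v}:\mathcal H\to A$, indexed by $\chi\in X$, which specialize to $\chi$ at $\mathbf v=1$.

A homomorphism $\phi:\mathbb Z^I\to\mathbb Z^d$ defines a *monomial specialization*
$$\phi:A\to\Omega:=\mathbb Z_K[y_1^{\pm1},\dots,y_d^{\pm1}],\qquad\mathbf v^a\mapsto\mathbf y^{\phi(a)},$$
and an $\Omega$-algebra $\mathcal H_\phi$. This includes the adapted morphisms of [Ch]. The specialization $\mathbf v\mapsto1$ factors through $\phi$. Hence $\mathcal H_\phi$ is semisimple over the algebraic closure of $K(\mathbf y)$, with irreducible characters $\chi_\phi=\phi\circ\chi_{\mathbf v}$, and Section 1 applies.

For a non-zero prime ideal $\mathfrak p$ of $\mathbb Z_K$, let $\Omega_{\mathfrak p}$ be the discrete valuation ring $\Omega_{\mathfrak p\Omega}$. The *$\mathfrak p$-blocks* of $\mathcal H_\phi$ are the blocks of $\Omega_{\mathfrak p}\mathcal H_\phi$. For $\phi=\mathrm{id}$ they are called *generic*.

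When $d=1$, we call $\phi$ *cyclotomic*. The *Rouquier blocks* of $\mathcal H_\phi$ are then its blocks over
$$\mathcal R=\mathbb Z_K[y^{\pm1},(y^n-1)^{-1}_{n\ge1}].$$

*Remark.* One may instead work over the field of definition of $W$, as in [Ch]. The Rouquier blocks are the same: the algebra is already split there, and $\mathcal R$ is integral over the smaller Rouquier ring, which is integrally closed.

### 2.2 Monodromy

For $k\in\mathbb C^I$ and $H\in\mathcal C$, set
$$\varepsilon_{H,j}=\frac1{e_H}\sum_{s\in W_H}\det(s)^{-j}s,\qquad a_H(k)=\sum_je_Hk_{\mathcal C,j}\,\varepsilon_{H,j}.$$
The connection
$$\nabla=d+\sum_{H\in\mathcal A}a_H(k)\,\frac{d\alpha_H}{\alpha_H}$$
on $V^{\rm reg}\times V_\chi$ is flat and $W$-equivariant. Let $P_\gamma$ denote parallel transport along $\gamma$. Then $\rho_{\chi,k}(w,\gamma)=P_\gamma^{-1}w$ is a representation of $B$. It factors through the specialization $\mathcal H_k$ of $\mathcal H$ at $v_\iota=e^{2\pi\mathrm ik_\iota/N}$ [BMR, §4].

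**Lemma 2.1.** *The character of $\rho_{\chi,k}$ is the specialization of $\chi_{\mathbf v}$ at this point.*

*Proof.* For $k$ near $0$, the algebra $\mathcal H_k$ is semisimple, and its irreducible characters are the specializations of the $\psi_{\mathbf v}$. Their multiplicities in $\rho_{\chi,k}$ are integers depending continuously on $k$, and $\rho_{\chi,0}$ affords $\chi$. So the assertion holds near $0$. On each braid both sides are holomorphic in $k$, so it holds everywhere. ∎

### 2.3 Towers

Let $w\in W$, and let $x=(x_1,\dots,x_r)$ be a basis of $V$ consisting of eigenvectors of $w$. Let $W_i$ be the pointwise stabilizer of $x_1,\dots,x_i$, and let $\mathcal A_i$ be the set of $H\in\mathcal A$ containing these vectors. Thus $\mathcal A_0=\mathcal A$ and $\mathcal A_r=\emptyset$. Set
$$z_{i,(\mathcal C,j)}=\sum_{H\in\mathcal A_i\cap\mathcal C}e_H\,\varepsilon_{H,j}.$$

This element is central in $\mathbb Z_KW_i$. On a simple $W_i$-module it acts by an algebraic integer. That scalar is rational, because the trace of each $\varepsilon_{H,j}$ is an integer. So the $z_{i,\iota}$ are semisimple with eigenvalues in $\mathbb Z$. They commute with each other because the $W_i$ are nested. They commute with $w$ because $w$ permutes each $\mathcal A_i\cap\mathcal C$.

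For $\tau=(\tau_0,\dots,\tau_{r-1})\in(\mathbb Z^I)^r$, let $\eta_\tau\in KW$ be the joint spectral idempotent on which $z_{i,\iota}$ acts by $\tau_{i,\iota}$. We put $\tau_r=0$. On $V_\chi$ only one value of $\tau_0$ occurs, namely the vector $c_\chi\in\mathbb Z^I$ given by
$$(c_\chi)_{\mathcal C,j}=|\mathcal C|\,e_{\mathcal C}\,\chi(\varepsilon_{H,j})/\chi(1)\qquad(H\in\mathcal C).$$

**Proposition 2.2.** *Let $b_1,\dots,b_r$ be any integers with $wx_i=\zeta^{b_i}x_i$. There is $\beta\in B$ with image $w$ such that, for all $\chi\in X$,*
$$\chi_{\mathbf v}(\beta)=\sum_\tau\chi(w\eta_\tau)\;\mathbf v^{\sum_{i=1}^rb_i(\tau_{i-1}-\tau_i)}.$$

*Proof.* For $\epsilon>0$ and $t\in[0,1]$, set
$$\gamma_\epsilon(t)=\sum_{i=1}^r\epsilon^i\,e^{2\pi\mathrm ib_it/N}x_i .$$
Then $\gamma_\epsilon(1)=w\gamma_\epsilon(0)$. If $H\in\mathcal A_{i-1}\setminus\mathcal A_i$, then $\alpha_H(x_i)\ne0$ and
$$\alpha_H(\gamma_\epsilon(t))=\epsilon^i\,e^{2\pi\mathrm ib_it/N}\alpha_H(x_i)\,(1+O(\epsilon)).\tag{1}$$
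The error term and its derivative in $t$ are $O(\epsilon)$, uniformly in $t$. Hence $\gamma_\epsilon$ lies in $V^{\rm reg}$ for $0<\epsilon\le\epsilon_0$, say.

Choose a path from $x_0$ to $\gamma_{\epsilon_0}(0)$. Let $\beta$ be defined by this path, followed by $\gamma_{\epsilon_0}$ and by the reverse of its translate under $w$. The paths $\gamma_\epsilon$ give freely homotopic loops in $V^{\rm reg}/W$. Therefore $\rho_{\chi,k}(\beta)$ is conjugate to $P_{\gamma_\epsilon}^{-1}w$ for every $\epsilon\le\epsilon_0$.

By (1), as $\epsilon\to0$, the pull-back of the connection form along $\gamma_\epsilon$ converges uniformly to $T\,dt$, where
$$T=\frac{2\pi\mathrm i}N\sum_{i=1}^rb_i\sum_{\iota\in I}k_\iota\,(z_{i-1,\iota}-z_{i,\iota}).$$
Thus $P_{\gamma_\epsilon}^{-1}\to e^T$, and the trace of $\rho_{\chi,k}(\beta)$ equals $\chi(e^Tw)$. By Lemma 2.1, this is the required identity at $v_\iota=e^{2\pi\mathrm ik_\iota/N}$. Since $k$ is arbitrary, the proposition follows. ∎

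## 3. On the determination of the Rouquier blocks

We now show that, at each prime $\mathfrak p$, the coefficients in Proposition 2.2 generate the module of all character values. The blocks then follow from Lemma 1.2.

### 3.1 The tower lattice

**Definition 3.1.** Let $\phi$ be a monomial specialization. For $w$ and $x$ as in 2.3, and $\sigma=(\sigma_0,\dots,\sigma_{r-1})\in(\mathbb Z^d)^r$, let $\eta^\phi_\sigma$ be the sum of the $\eta_\tau$ with $\phi(\tau_i)=\sigma_i$ for all $i$. We call
$$\lambda(w,x,\sigma)=\bigl(\chi(w\eta_\sigma^\phi)\bigr)_{\chi\in X}$$
a *tower vector*. The *tower lattice* $L_\phi$ is the $\mathbb Z_K$-span of all tower vectors. We set
$$Z_\phi=\{z\in\mathbb Z_K^X\mid zL_\phi\subseteq L_\phi\}.$$

There are finitely many tower vectors. Their entries are traces of $w$ on $w$-stable subspaces, so they lie in $\mathbb Z_K$. Summing over $\sigma$ gives a column of the character table of $W$, so $L_\phi$ has finite index in $\mathbb Z_K^X$. We write $L_{\phi,\mathfrak p}$ for its localization at $\mathfrak p$.

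### 3.2 Results

**Theorem 3.2.** *Let $\phi$ be a monomial specialization and $\mathfrak p$ a non-zero prime ideal of $\mathbb Z_K$. Then*
$$\mathrm{ch}(\Omega_{\mathfrak p}\mathcal H_\phi)=\Omega_{\mathfrak p}L_\phi\qquad\text{and}\qquad Z(\Omega_{\mathfrak p}\mathcal H_\phi)=\Omega_{\mathfrak p}Z_\phi .$$
*A subset $S$ of $X$ is a union of $\mathfrak p$-blocks of $\mathcal H_\phi$ if and only if $1_SL_{\phi,\mathfrak p}\subseteq L_{\phi,\mathfrak p}$.*

*Proof.* Let $\mathfrak n$ be the maximal ideal of $\Omega$ generated by $\mathfrak p$ and the $y_i-1$. Modulo $\mathfrak n$, the algebra $\mathcal H_\phi$ is $(\mathbb Z_K/\mathfrak p)W$. For each conjugacy class $C$, choose a braid $\beta_C$ given by Proposition 2.2. We apply Lemma 1.1 over $\Omega_{\mathfrak n}$ and then localize to $\Omega_{\mathfrak p}$. It follows that $\Omega_{\mathfrak p}\mathcal H_\phi$ is symmetric, and that the $\mathrm{ch}(\beta_C)$ form a basis of $M:=\mathrm{ch}(\Omega_{\mathfrak p}\mathcal H_\phi)$. By Proposition 2.2, $M\subseteq\Omega_{\mathfrak p}L_\phi$.

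For the other inclusion, fix $w$, $x$ and $b_1,\dots,b_r$. For each of the finitely many $\sigma$ with $\eta_\sigma^\phi\ne0$, put $\sigma_r=0$ and
$$m_\sigma=\mathbf y^{\sum_ib_i(\sigma_{i-1}-\sigma_i)},\qquad q_\sigma=\bigl(\mathbf y^{N(\sigma_{i-1}-\sigma_i)}\bigr)_{1\le i\le r}.$$
In Proposition 2.2 we may add any multiple of $N$ to each $b_i$. Therefore
$$\sum_\sigma f(q_\sigma)\,m_\sigma\,\lambda(w,x,\sigma)\in M$$
for every monomial $f$ in $r$ variables, hence for every polynomial $f$ over $\Omega_{\mathfrak p}$.

If $\sigma\ne\sigma'$, some coordinate of $q_\sigma-q_{\sigma'}$ is a difference of two distinct monomials, which is a unit of $\Omega_{\mathfrak p}$. By Lagrange interpolation, we can choose $f$ equal to $1$ at one $q_\sigma$ and to $0$ at the others. So every tower vector lies in $M$.

By Lemma 1.2, the centre is the ring of multipliers of $\Omega_{\mathfrak p}L_\phi$. It is integral over $\Omega_{\mathfrak p}$, hence contained in $\Omega_{\mathfrak p}^X$. Now $Z_\phi$ is the kernel of
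$$\mathbb Z_K^X\to\mathrm{Hom}(L_\phi,\mathbb Z_K^X/L_\phi),$$
and this kernel commutes with flat base change. So the centre is $\Omega_{\mathfrak p}Z_\phi$. The last assertion follows because $\Omega_{\mathfrak p}$ is faithfully flat over $\mathbb Z_{K,\mathfrak p}$. ∎

**Theorem 3.3.** *Let $\phi$ be a cyclotomic specialization. The centre of $\mathcal R\mathcal H_\phi$ is $\mathcal R\otimes_{\mathbb Z_K}Z_\phi$. The Rouquier blocks of $\mathcal H_\phi$ are the minimal non-empty subsets $S$ of $\mathrm{Irr}(W)$ such that*
$$1_S\,L_\phi\subseteq L_\phi .$$

*Proof.* The ring $\mathcal R$ is Dedekind, and the ideals $\mathfrak p\mathcal R$ are maximal [Ch, Proposition 4.4.2]. We compare the centre with $\mathcal RZ_\phi$ at each maximal ideal $\mathfrak r$. For $\mathfrak r=\mathfrak p\mathcal R$, they agree by Theorem 3.2.

Any other $\mathfrak r$ has a residue field of characteristic $0$, in which $y$ is not a root of unity. The images of the $v_\iota^N$ then generate a torsion-free group, so the Hecke algebra over this field is semisimple [Ro2, Theorem 3.5]. Thus $\mathcal R_{\mathfrak r}\mathcal H_\phi$ is separable. Its centre is therefore étale over $\mathcal R_{\mathfrak r}$, hence equal to $\mathcal R_{\mathfrak r}^X$. Since $K\subseteq\mathcal R_{\mathfrak r}$, this is also $\mathcal R_{\mathfrak r}Z_\phi$.

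In particular, $1_S\in\mathcal R\mathcal H_\phi$ if and only if $1_S$ preserves $L_{\phi,\mathfrak p}$ for every $\mathfrak p$. ∎

For $\phi=0$, the lattice is spanned by the columns of the character table, and Theorem 3.2 describes the usual $p$-blocks of $W$.

**Example 3.4.** Let $W=G_2=\langle s,t\rangle$, with $v_{\mathcal C,0}\mapsto y$ and $v_{\mathcal C,1}\mapsto1$ for both orbits. Then $\phi(c_\chi)$ is $12$ for the trivial character, $0$ for the sign character, and $6$ for the other four. We order these four as $\chi_1,\chi_2$ (linear), $\chi_3$ (the reflection character), $\chi_4$.

If $x_1$ lies on no reflecting line, the tower vectors supported on these four characters are restrictions of columns of the character table:
$$(1,1,2,2),\quad\pm(1,-1,0,0),\quad(-1,-1,1,-1),\quad(1,1,-1,-1),\quad(-1,-1,-2,2).$$
If $x_1$ is fixed by a reflection $s'$, then $w\in\{\pm1,\pm s'\}$. Up to sign, the tower vectors are then
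$$(1,0,1,1),\quad(0,1,1,1),\quad(-1,0,-1,1),\quad(0,-1,-1,1).$$
Together they span the lattice
$$2\lambda_1+2\lambda_2+\lambda_3+3\lambda_4\equiv0\pmod 6 .$$
So the non-trivial block is $\{\chi_3,\chi_4\}$ at $2$ and $\{\chi_1,\chi_2,\chi_3\}$ at $3$. The four characters form one Rouquier block.

The next fact is observed in [Ch, §5.2.2] as an outcome of the computations for the exceptional groups.

**Corollary 3.5.** *The $\mathfrak p$-blocks of $\mathcal H_\phi$ depend only on the prime number below $\mathfrak p$.*

*Proof.* The automorphism $\zeta\mapsto\zeta^a$ of $K$, applied to each coordinate, sends $\lambda(w,x,\sigma)$ to $\lambda(w^a,x,\sigma)$. So $\mathrm{Gal}(K/\mathbb Q)$ preserves $L_\phi$. It fixes each $1_S$ and permutes transitively the primes above a given prime number. ∎

### 3.3 Rouquier blocks and Schur elements

In this subsection we use the canonical symmetrizing form $t$ of $\mathcal H$, which exists by [CCPP]. Let $\phi$ be cyclotomic, and write $t_\phi=\sum_\chi\chi_\phi/s_\chi$. By [Ch, Proposition 4.3.5], $s_\chi=\xi_\chi\tilde s_\chi$, where $\xi_\chi\in\mathbb Z_K$ and $\tilde s_\chi$ is a power of $y$ times a product of monic $K$-cyclotomic polynomials.

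**Theorem 3.6.** *For every $\chi$, we have $\xi_\chi\mathbb Z_K=\{a\in K\mid a1_{\{\chi\}}\in L_\phi\}$. If $\chi$ and $\psi$ lie in the same $\mathfrak p$-block, then*
$$\tilde s_\chi\equiv\tilde s_\psi\pmod{\mathfrak p}.$$
*In particular, the valuation and the degree of $s_\chi$ are constant on Rouquier blocks.*

*Proof.* Put $R=\mathbb Z_{K,\mathfrak p}$ and $Z=RZ_\phi$. Let $L^\vee\subset K^X$ be the dual of $L_{\phi,\mathfrak p}$ for the standard bilinear form. By Theorem 3.2, $\Omega_{\mathfrak p}L^\vee$ is the module of trace forms of $\Omega_{\mathfrak p}\mathcal H_\phi$, written in the basis of characters. This module is free of rank $1$ over the centre $\Omega_{\mathfrak p}Z$, with generator $(1/s_\chi)_\chi$.

By faithful flatness, $L^\vee$ is an invertible $Z$-module. Since $Z$ is semi-local, $L^\vee=Z\cdot(1/f_\chi)_\chi$ for some $f_\chi\in K^\times$. Thus $z=(s_\chi/f_\chi)_\chi$ is a unit of the centre. Each $\tilde s_\chi$ is a unit of $\Omega_{\mathfrak p}$, so $\xi_\chi/f_\chi\in R^\times$. By duality, $a1_{\{\chi\}}\in L_{\phi,\mathfrak p}$ if and only if $a\in f_\chi R$. This holds for every $\mathfrak p$, which proves the first assertion.

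Central characters in one block are congruent [Ch, Proposition 2.1.15]. So $z_\chi\equiv z_\psi$, and the reductions of $\tilde s_\chi$ and $\tilde s_\psi$ differ by a constant factor. Both are monic, so they are equal. Their extreme coefficients are units, so reduction preserves valuation and degree. ∎

In Example 3.4, the theorem gives the coefficients $3,3,6,2$, in agreement with [Ch, Example 4.2.8].

## 4. On semi-continuity

By Lemma 1.3, the blocks of any specialization are generated in height $1$. Theorem 3.2, with $\phi=\mathrm{id}$, treats the primes $\mathfrak pA$. We first treat the remaining primes of height $1$, and then combine the two cases.

### 4.1 Residue characteristic zero

For $m\in\mathbb Z$ and $\chi,\psi\in X$, define the integer
$$J_m(\chi,\psi)=\frac1{|W|}\sum_{w\in W}\chi(w^{-1})\,\psi(w)\,\mathrm{tr}_V(w^m).$$
It depends only on $m$ modulo $N$. We have $J_m(\chi,\psi)=J_{-m}(\psi,\chi)$, and $J_0(\chi,\psi)=0$ if $\chi\neq\psi$.

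Let $\theta$ be a morphism from $A$ to a field. We say that $\chi$ and $\psi$ are *$\theta$-adjacent* if $c_\chi\ne c_\psi$ and there is an integer $m$ with
$$J_m(\chi,\psi)\ne0\qquad\text{and}\qquad\theta(\mathbf v^{c_\psi-c_\chi}-\zeta^m)=0 .$$

Fix $k\in\mathbb C^I$, and write $c_\chi(k)=\sum_\iota(c_\chi)_\iota k_\iota$. The rational Cherednik algebra acts on the standard module $\Delta(\chi)=\mathbb C[V]\otimes V_\chi$ through $\mathbb C[V]$, $W$, and the commuting Dunkl operators
$$D_\xi=\partial_\xi+\sum_H\frac{\alpha_H(\xi)}{\alpha_H}\,\bigl(1\otimes a_H(k)-a_H(k)\bigr)\qquad(\xi\in V).$$
The last $a_H(k)$ acts diagonally. The Euler element acts in degree $m$ by $m+c_\chi(k)$. We use the following results of [GGOR].

- The $\Delta(\chi)$ are the standard objects of a highest weight category $\mathcal O_k$, with simple heads $\mathsf L(\chi)$, and BGG reciprocity holds (Theorem 2.19 and Proposition 3.3). So the blocks of $\mathcal O_k$ are generated by the relation $[\Delta(\chi):\mathsf L(\psi)]\ne0$.
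- The functor KZ sends $\Delta(\chi)$ to $\rho_{\chi,k}$, and induces a bijection between the blocks of $\mathcal O_k$ and those of $\mathcal H_k$ (§5, Corollary 5.18).

The normalization $k_{\mathcal C,0}=0$ made there is harmless. Adding a constant to the $k_{\mathcal C,j}$ of one orbit leaves $D_\xi$ unchanged, and twists all the $\rho_{\chi,k}$ by the same linear character.

**Lemma 4.1.** *There is a finite chain of submodules $\Delta^1\supseteq\Delta^2\supseteq\cdots$ of $\Delta(\chi)$ with $\Delta(\chi)/\Delta^1=\mathsf L(\chi)$ and*
$$\sum_{i\ge1}[\Delta^i]=\sum_\psi J_{c_\psi(k)-c_\chi(k)}(\chi,\psi)\,[\Delta(\psi)].$$
*The sum is over the $\psi$ for which $c_\psi(k)-c_\chi(k)$ is a positive integer.*

*Proof.* Choose $k'$ such that $c_\psi(k')\ne c_\chi(k')$ whenever $c_\psi\ne c_\chi$. Work over $\mathbb C[[t]]$, with valuation $\nu$ and parameter $k+tk'$. For $m\ge1$, set
$$\lambda_{m,\psi}=m+c_\chi(k+tk')-c_\psi(k+tk').$$
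Its valuation is $1$ if $m=c_\psi(k)-c_\chi(k)$, and $0$ otherwise.

*The filtration.* For $f$ of degree $m$, let $\Phi(f)$ be the $V_\chi$-valued polynomial $\xi\mapsto D_\xi^mf/m!$. Then $\Phi$ is a graded $W$-equivariant endomorphism. It is the identity in degree $0$, and $\Phi D_\xi=\partial_\xi\Phi$.

The map $\Phi$ is injective. Indeed, a $\psi$-isotypic element of its kernel of minimal degree $m\ge1$ is killed by all the $D_\xi$. The Euler element then shows that it is killed by $\lambda_{m,\psi}\neq0$.

By the PBW theorem, $t^i$ divides $\Phi(f)$ if and only if it divides the constant term of $hf$ for every $h$ in the Cherednik algebra. Such $f$ form a submodule. Let $\Delta^i$ be its image modulo $t$. Then $\Delta^1$ is the maximal proper submodule of $\Delta(\chi)$. Let $Q_m$ be the cokernel of $\Phi$ in degree $m$. Elementary divisors give
$$\sum_{i\ge1}[\Delta^i_m]=[Q_m]\quad\text{as characters of }W.\tag{2}$$

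*The de Rham complex.* Fix $m\ge1$, and consider the modules $C^i=\mathbb C[V]_{m-i}\otimes\Lambda^iV^*\otimes V_\chi$, with scalars extended to $\mathbb C[[t]]$. Let $d_0$ be the usual differential, and $d$ the one obtained by replacing $\partial_\xi$ with $D_\xi$. Let $\kappa$ be contraction with the Euler vector field.

Put $\omega_H=d\alpha_H/\alpha_H$. For $s\in W_H$ and $\omega\in\Lambda^\bullet V^*$, we have $\omega_H\wedge s\omega=\omega_H\wedge\omega$. Hence
$$d=d_0+\sum_H\omega_H\wedge(1\otimes1\otimes a_H-a_H),$$
where the last $a_H$ acts on all three factors. Since $\kappa(\omega_H)=1$, we obtain the formulas of [DO]:
$$d_0\kappa+\kappa d_0=m,\qquad d\kappa+\kappa d=\lambda_{m,\psi}\quad\text{on }M^\bullet:=\mathrm{Hom}_W(V_\psi,C^\bullet).$$

By the first formula, $d_0$ and $\kappa$ are exact. Let $Y^i=\kappa M^{i+1}$, the kernel of $\kappa$ on $M^i$. We have $\kappa d=\lambda_{m,\psi}$ on $Y^i$. So the modules $Y^i\oplus dY^{i-1}$ form an exact subcomplex of $(M^\bullet,d)$. In degree $i$, the map $\kappa$ identifies the quotient with $Y^{i-1}/\lambda_{m,\psi}Y^{i-1}$. Since $\mathrm{rk}\,M^i=\mathrm{rk}\,Y^i+\mathrm{rk}\,Y^{i-1}$, we get
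$$\sum_i(-1)^i\,\mathrm{length}\,H^i(M^\bullet,d)=\nu(\lambda_{m,\psi})\sum_i(-1)^i\,i\,\mathrm{rk}\,M^i=-\nu(\lambda_{m,\psi})\,J_m(\chi,\psi).$$
The last equality is Newton's identity $\sum_i(-1)^{i-1}i\,e_ih_{m-i}=p_m$, applied to the eigenvalues of $w$ on $V^*$.

*Conclusion.* The map $\Phi$ embeds $(C^\bullet,d)$ in the exact complex $(C^\bullet,d_0)$. Therefore
$$\sum_i(-1)^i[Q_{m-i}][\Lambda^iV^*]=\sum_\psi\nu(\lambda_{m,\psi})J_m(\chi,\psi)\,\psi .$$
The series $\sum_i(-q)^i[\Lambda^iV^*]$ is the inverse of $\sum_nq^n[\mathbb C[V]_n]$. With (2), this gives the required identity for graded characters. Graded characters determine classes in $\mathcal O_k$. Finally, the chain is finite because $\Delta(\chi)$ has finite length and $\bigcap_i\Delta^i=0$. ∎

**Proposition 4.2.** *If $\theta:A\to\mathbb C$ is $\mathbb Z_K$-linear, the blocks of $\mathbb C\otimes_\theta\mathcal H$ are the classes of the equivalence relation generated by $\theta$-adjacency.*

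*Proof.* Write $\theta(v_\iota)=e^{2\pi\mathrm ik_\iota/N}$. It suffices to find the blocks of $\mathcal O_k$. Two characters are $\theta$-adjacent exactly when one occurs with non-zero coefficient in the formula of Lemma 4.1 for the other. The $[\Delta(\psi)]$ form a basis of the Grothendieck group, and each lies in one block. So adjacent characters lie in the same block.

Conversely, let $\mathsf L(\psi)$ be a composition factor of $\Delta(\chi)$, with $\psi\ne\chi$. It occurs on the left side of the formula with positive multiplicity. So it occurs in some $\Delta(\chi')$, where $\chi'$ is adjacent to $\chi$ and $c_{\chi'}(k)-c_\chi(k)>0$. By descending induction on $\mathrm{Re}\,c_\chi(k)$, the characters $\chi$ and $\psi$ are equivalent. ∎

### 4.2 Arbitrary specializations

**Theorem 4.3.** *Let $\theta:A\to\Bbbk$ be any morphism to a field, and let $\mathfrak p=\mathbb Z_K\cap\ker\theta$. The blocks of $\Bbbk\otimes_\theta\mathcal H$ are the minimal non-empty subsets $S$ of $\mathrm{Irr}(W)$ such that:*

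*(a) $S$ is closed under $\theta$-adjacency;*

*(b) if $\mathfrak p\ne0$, then $1_SL_{\mathrm{id},\mathfrak p}\subseteq L_{\mathrm{id},\mathfrak p}$.*

*Proof.* By Lemma 1.3, $S$ is a union of blocks if and only if $1_S\in A_{\mathfrak r}\mathcal H$ for every prime $\mathfrak r\subseteq\ker\theta$ of height $1$.

If $\mathfrak r\cap\mathbb Z_K\ne0$, then $\mathfrak r=\mathfrak pA$. By Theorem 3.2, the condition at this prime is (b).

Otherwise $\mathfrak r$ is the kernel of a $\mathbb Z_K$-linear morphism $A\to\mathbb C$. By Lemma 1.3 and Proposition 4.2, the condition at $\mathfrak r$ says that $S$ does not separate $\chi$ from $\psi$ whenever
$$c_\chi\ne c_\psi,\qquad J_m(\chi,\psi)\ne0,\qquad\mathbf v^{c_\psi-c_\chi}-\zeta^m\in\mathfrak r\quad\text{for some }m.$$
Such pairs are $\theta$-adjacent. Conversely, suppose that one of these binomials lies in $\ker\theta$. By Krull's principal ideal theorem, it lies in a prime $\mathfrak r\subseteq\ker\theta$ of height $1$. Since $c_\chi\ne c_\psi$, it does not lie in $\mathfrak pA$, so $\mathfrak r\cap\mathbb Z_K=0$. Thus the conditions at these primes together amount to (a). ∎

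### 4.3 Essential hyperplanes

Fix a prime ideal $\mathfrak p$ above the prime number $p$. Call $(\chi,\psi)$ a *$p$-pair* if $c_\chi\ne c_\psi$ and $J_m(\chi,\psi)\ne0$ for some $m$ such that $\zeta^m$ has $p$-power order. Let $\mathcal M_p$ be the set of primitive vectors of $\mathbb Z^I$, up to sign, which are proportional to $c_\psi-c_\chi$ for some $p$-pair.

For a monomial specialization $\phi$, put $\mathcal M_p(\phi)=\mathcal M_p\cap\ker\phi$. Let $\ell(\phi)$ be the length of $\mathbb Z_{K,\mathfrak p}^X/L_{\phi,\mathfrak p}$.

**Theorem 4.4.** *Let $\phi$ and $\phi'$ be monomial specializations.*

1. *The $\mathfrak p$-blocks of $\mathcal H_\phi$ are generated by the generic $\mathfrak p$-blocks and by the $p$-pairs with $\phi(c_\chi)=\phi(c_\psi)$.*
2. *The $\mathfrak p$-blocks of $\mathcal H_{\phi'}$ are unions of those of $\mathcal H_\phi$ if and only if $\mathcal M_p(\phi)\subseteq\mathcal M_p(\phi')$.*
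3. *There are integers $d_\mu>0$, for $\mu\in\mathcal M_p$, independent of $\phi$, such that*
$$\ell(\phi)=\ell(\mathrm{id})+\sum_{\mu\in\mathcal M_p(\phi)}d_\mu .$$
4. *If $\mathcal M_p(\phi)\subseteq\mathcal M_p(\phi')$, then $L_{\phi',\mathfrak p}\subseteq L_{\phi,\mathfrak p}$. In particular, $L_{\phi,\mathfrak p}$ depends only on $\mathcal M_p(\phi)$.*

*Proof.* (1) Let $\theta$ be the composite of $\phi$ with the map to the residue field of $\Omega_{\mathfrak p}$. This field is reached through the local morphism $A_{\ker\theta}\to\Omega_{\mathfrak p}$. By Lemma 1.3, the $\mathfrak p$-blocks of $\mathcal H_\phi$ are therefore the blocks at $\theta$. Now $\theta(\mathbf v^a-\zeta^m)=0$ if and only if $\phi(a)=0$ and $\zeta^m$ has $p$-power order. We conclude by Theorem 4.3.

(2) Sufficiency follows from (1). For necessity, note that every tower vector for $\phi'$ is supported on a level set of $\chi\mapsto\phi'(c_\chi)$. By Theorem 3.2, this function is constant on the $\mathfrak p$-blocks of $\mathcal H_{\phi'}$. If $\mu\in\mathcal M_p(\phi)$, a $p$-pair defining $\mu$ lies in one block for $\phi$, hence in one block for $\phi'$. So $\phi'(\mu)=0$.

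(3) Let $\mathfrak m\subset A$ be generated by $\mathfrak p$ and the $v_\iota-1$. With the braids $\beta_C$ used in Theorem 3.2, set $\delta=\det(\chi_{\mathbf v}(\beta_C))$. By that proof, $\ell(\phi)$ is the valuation of $\phi(\delta)$ in $\Omega_{\mathfrak p}$. We factorize $\delta$ in the regular local ring $A_{\mathfrak m}$.

Let $\mathfrak r\subseteq\mathfrak m$ be a prime of height $1$ other than $\mathfrak pA$. By Lemma 1.1, the algebra $A_{\mathfrak r}\mathcal H$ is symmetric, and
$$\delta\notin\mathfrak r\iff\mathrm{ch}(A_{\mathfrak r}\mathcal H)=A_{\mathfrak r}^X\iff\text{all blocks of }A_{\mathfrak r}\mathcal H\text{ are singletons}.\tag{3}$$
The second equivalence follows from Lemma 1.2 and the invertibility of the $\chi(1)$ in $A_{\mathfrak r}$. By Theorem 4.3, $\delta\in\mathfrak r$ if and only if $\mathfrak r$ contains a binomial $\mathbf v^{c_\psi-c_\chi}-\zeta^m$ with $c_\chi\neq c_\psi$ and $J_m(\chi,\psi)\ne0$.

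Write $c_\psi-c_\chi=a\mu$, with $\mu$ primitive and $a>0$. The prime factors of the binomial are the $\Psi(\mathbf v^\mu)$, where $\Psi$ runs over the monic irreducible factors of $T^a-\zeta^m$ over $K$. Such a factor lies in $\mathfrak m$ if and only if $\Psi(1)\in\mathfrak p$. The product of the $\Psi(1)$ is $1-\zeta^m$. This is non-zero, and it lies in $\mathfrak p$ exactly when $\zeta^m$ has $p$-power order. Hence
$$\delta=u\,\varpi^{\ell(\mathrm{id})}\prod_j\Psi_j(\mathbf v^{\mu_j}).$$
Here $u\in A_{\mathfrak m}^\times$, $\varpi$ is a uniformizer of $\mathbb Z_{K,\mathfrak p}$, and $0\ne\Psi_j(1)\in\mathfrak p$. The $\mu_j$ run over all of $\mathcal M_p$, possibly with repetitions.

The element $\phi(u)$ is a unit of $\Omega_{\mathfrak p}$. The image of $\Psi_j(\mathbf v^{\mu_j})$ is a unit if $\phi(\mu_j)\ne0$, and is $\Psi_j(1)$ otherwise. So (3) holds with $d_\mu$ the sum of the valuations of the $\Psi_j(1)$ for which $\mu_j=\pm\mu$.

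(4) Let $\phi_1$ be the quotient map of $\mathbb Z^I$ by the saturation of the span of $\mathcal M_p(\phi)$. Both $\phi$ and $\phi'$ factor through $\phi_1$. Their tower vectors are therefore sums of tower vectors for $\phi_1$, so $L_\phi$ and $L_{\phi'}$ lie in $L_{\phi_1}$. Since $\mathcal M_p(\phi_1)=\mathcal M_p(\phi)$, part 3 gives $L_{\phi,\mathfrak p}=L_{\phi_1,\mathfrak p}$. ∎

*Remark.* The monomials $\mathbf v^{\pm\mu}$, for $\mu\in\mathcal M_p$, are exactly the $\mathfrak p$-essential monomials of [Ch]. Indeed, if the generic Schur elements are units at $\mathfrak r$, then all blocks of $A_{\mathfrak r}\mathcal H$ are singletons. Conversely, if $\mathrm{ch}(A_{\mathfrak r}\mathcal H)=A_{\mathfrak r}^X$, then their inverses are values of $t$, so they are units at $\mathfrak r$. By the equivalences (3), the $\Psi_j(\mathbf v^{\mu_j})$ are the factors of Schur elements with $\Psi_j(1)\in\mathfrak p$. Thus part 1 of the theorem contains [Ch, Theorem 3.3.2] for Hecke algebras, with every partition made explicit. Part 2 shows that no essential hyperplane can be omitted.

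*Remark.* The generic $\mathfrak p$-blocks enter Theorem 4.3 through a lattice, not through a condition on pairs. One may ask whether (b) can be dropped if the requirement $c_\chi\ne c_\psi$ is removed from the definition of adjacency. We have not proved this, and nothing above depends on it.

## References

[BK] M. Broué, S. Kim, *Familles de caractères des algèbres de Hecke cyclotomiques*, Adv. Math. 172 (2002).

[BM] M. Broué, J. Michel, *Sur certains éléments réguliers des groupes de Weyl et les variétés de Deligne–Lusztig associées*, Progr. Math. 141 (1997).

[BMR] M. Broué, G. Malle, R. Rouquier, *Complex reflection groups, braid groups, Hecke algebras*, J. reine angew. Math. 500 (1998).

[BR] C. Bonnafé, R. Rouquier, *Cherednik algebras and Calogero–Moser cells*, arXiv:1708.09764.

[CCPP] E. Chavli, M. Chlouveraki, G. Pfeiffer, K. Psaromiligkos, *The BMM symmetrising trace conjecture holds for all complex reflection groups*, arXiv:2611.21912.

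[CD] G. Chapuy, T. Douvropoulos, *Coxeter factorizations with generalized Jucys–Murphy weights and Matrix-Tree theorems for reflection groups*, Proc. London Math. Soc. 126 (2023).

[Ch] M. Chlouveraki, *Blocks and families for cyclotomic Hecke algebras*, Lecture Notes in Math. 1981, Springer, 2009; arXiv:0807.1476.

[DO] C. Dunkl, E. Opdam, *Dunkl operators for complex reflection groups*, Proc. London Math. Soc. 86 (2003).

[EGA] A. Grothendieck, *Éléments de géométrie algébrique* III, Publ. Math. IHÉS 11 (1961).

[GGOR] V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, *On the category $\mathcal O$ for rational Cherednik algebras*, Invent. Math. 154 (2003).

[GM] M. Geck, J. Michel, *"Good" elements of finite Coxeter groups and representations of Iwahori–Hecke algebras*, Proc. London Math. Soc. 74 (1997).

[GR] M. Geck, R. Rouquier, *Centers and simple modules for Iwahori–Hecke algebras*, Progr. Math. 141 (1997).

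[HN] X. He, S. Nie, *Minimal length elements of finite Coxeter groups*, Duke Math. J. 161 (2012).

[LM] S. Lyle, A. Mathas, *Blocks of cyclotomic Hecke algebras*, Adv. Math. 216 (2007).

[Ma] G. Malle, *On the rationality and fake degrees of characters of cyclotomic algebras*, J. Math. Sci. Univ. Tokyo 6 (1999).

[Mi] J. Michel, *Tower equivalence and Lusztig's truncated Fourier transform*, Proc. Amer. Math. Soc. Ser. B 10 (2023).

[MR] G. Malle, R. Rouquier, *Familles de caractères de groupes de réflexions complexes*, Represent. Theory 7 (2003).

[Ro1] R. Rouquier, *Familles et blocs d'algèbres de Hecke*, C. R. Acad. Sci. Paris 329 (1999).

[Ro2] R. Rouquier, *$q$-Schur algebras and complex reflection groups*, Mosc. Math. J. 8 (2008).

[Th] U. Thiel, *Blocks in flat families of finite-dimensional algebras*, Pacific J. Math. 295 (2018).
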